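\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\makeatletter
\renewcommand\paragraph{\@startsection{paragraph}{4}%
  \z@{\medskipamount}{-\fontdimen2\font}{\normalfont\bfseries}}
\makeatother

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\F}{\mathcal{F}}

\title[A short proof of subhyperbolicity]{A short proof of subhyperbolicity at Misiurewicz points of unicritical correspondences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Siqueira proved that, at a Misiurewicz parameter $a$, the correspondence $(w-a)^q=z^p$ uniformly expands its canonical orbifold metric near the Julia set. We give a short proof for all integers $p>q\ge 2$. If $\varphi$ uniformizes the orbifold, then $\varphi-a$ has a holomorphic $p$-th root on the unit disk. This root splits the inverse correspondence into $p$ single-valued functions, and the theorem follows from the monodromy theorem and the Schwarz--Pick lemma. A fixed point argument in the disk then recovers Siqueira's theorem that the Julia set equals the filled Julia set.
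\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A polynomial whose critical points are strictly preperiodic has critical points in its Julia set, so it cannot expand a smooth metric there. Douady and Hubbard \cite{DH84}, following ideas of Thurston \cite{DH93}, showed that it does expand an orbifold metric with singularities along the postcritical set. Siqueira \cite{S} extended this property, called subhyperbolicity, to the multivalued maps $z^{p/q}+c$.

\paragraph{Main results.}
We give a short proof of the main theorem of \cite{S}, stated below as Theorem~\ref{B}. The other three principal theorems of that paper are contained in Theorems~\ref{A} and~\ref{C}, which we also prove. No result of \cite{S} is used.

The proof rests on one observation. Let $\varphi\colon\D\to\C$ be the universal covering of the canonical orbifold. Every zero of $\varphi-a$ has order $p$, so $\varphi-a=u^p$ for a holomorphic function $u$ on $\D$. The equation $z^p=(\varphi(x)-a)^q$ for the preimages of $\varphi(x)$ therefore has the explicit solutions
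\[
z=\omega\,u(x)^q,\qquad \omega^p=1 .
\]
From this point on, we deal with $p$ ordinary holomorphic functions. They lift to $p$ self-maps of $\D$, and each lift has a critical point, so it contracts the hyperbolic metric. Since there are finitely many of them, the contraction is uniform on compact sets.

\paragraph{Relation to earlier proofs.}
To our knowledge, the only previous proof is the one in \cite{S}. It decomposes the lifted correspondence into components of a sheaf of germs, removes their singularities by a case analysis of winding numbers, and makes a separate estimate near the ramified points. The root $u$ makes these steps unnecessary. The proof in \cite{S} that the Julia set equals the filled Julia set uses normal families, linearization and homoclinic orbits. We replace these by the contraction principle.

Several of our ingredients are not new. The plan of lifting the inverse to the universal covering and applying the Schwarz--Pick lemma is the classical one for rational maps \cite[\S19]{Mil}, and it is also the plan of \cite{S}. The remark that each lift is critical above $0$ comes from \cite{S}. Lemma~\ref{lift} is the standard lifting property of a universal orbifold covering, and the description of the filled Julia set in Lemma~\ref{R} appears in \cite{S22}. We include proofs of both.

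\paragraph{Other work on correspondences.}
Critically finite correspondences go back to Bullett \cite{Bul}. A correspondence can be viewed as a pair of maps defined on its graph. When one map is a covering and the other is not, the Schwarz--Pick lemma yields contraction. Bartholdi, Dudko and Pilgrim \cite{BDP} take this view for surfaces of finite area. Our orbifold has infinitely many ramified points, but one could argue similarly with the orbifold Schwarz lemma \cite[Appendix~A]{McM}. One would normalize the graph, which is reducible when $\gcd(p,q)>1$, give it an orbifold structure, and compare two singular metrics on it. The argument below needs none of these constructions. Our fixed point argument is in the spirit of shadowing for expanding multivalued systems, as developed by Ishii and Smillie \cite{IS}.

\paragraph{Application to asymptotic similarity.}
Theorem~\ref{C} is an input to Siqueira's extension \cite{Ssim} of Tan Lei's similarity theorem \cite{Tan}. That extension also assumes a transversality condition, which is the subject of Mandap's recent preprint \cite{Man}.

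\section{Definitions and main results}

Fix integers $p>q\ge2$, not necessarily coprime, and let
\[
\f_c(z)=\{w\in\C:(w-c)^q=z^p\}.
\]
An \emph{orbit} is a sequence $(z_k)$ with $z_{k+1}\in\f_c(z_k)$. The \emph{filled Julia set} $K_c$ consists of the points that have a bounded infinite orbit. A \emph{region} is a nonempty connected open set. A \emph{branch} of a multivalued map is a holomorphic selection of its values on a region. We write $\deg_x\psi$ for the local degree of a holomorphic map $\psi$ at $x$. The following definitions are those of \cite{S}.

\begin{defi}[\bf Misiurewicz point]
A parameter $a$ is a \emph{Misiurewicz point} if $0$ has exactly one bounded orbit under $\f_a$, and this orbit is eventually periodic but not periodic. We denote the finite set of its points by $P$.
\end{defi}

From now on $a$ is a Misiurewicz point, $\f=\f_a$ and $K=K_a$.

\begin{defi}[\bf Canonical orbifold]
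The set of \emph{ramified points} is $R=\bigcup_{n\ge0}\f^n(0)$. The \emph{canonical orbifold} is $(\C,\nu)$, where $\nu(0)=q$, $\nu=p$ on $R\setminus\{0\}$, and $\nu=1$ on $\C\setminus R$.
\end{defi}

\paragraph{The orbifold metric.}
The metric in the main theorem is defined by means of the classical uniformization theorem for orbifolds; see \cite{DH93} and \cite[Appendix~E]{Mil}.

\begin{thm}[\bf Uniformization]\label{unif}
Let $\nu\colon\C\to\{1,2,\dots\}$ be equal to $1$ outside a locally finite set, and suppose that $\sum_z(1-1/\nu(z))>1$. Then $(\C,\nu)$ has a universal branched covering $\varphi\colon\D\to\C$, unique up to an automorphism of $\D$. It is a holomorphic surjection, its fibers are the orbits of a group $\Gamma$ of automorphisms of $\D$, and $\deg_x\varphi=\nu(\varphi(x))$ for all $x\in\D$.
\end{thm}

This applies to the canonical orbifold. Indeed, Lemma~\ref{R} shows that $R$ is locally finite and that $a\ne0$, and the points $0$ and $a$ contribute at least $\frac12+\frac23$ to the sum.

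Give $\D$ the hyperbolic metric $2|dx|/(1-|x|^2)$. The \emph{canonical orbifold metric} $\rho(z)|dz|$ is the metric on $\C\setminus R$ for which $\varphi$ is a local isometry off $\varphi^{-1}(R)$. The norms of derivatives in these two metrics are
\[
\|F'(x)\|=|F'(x)|\,\frac{1-|x|^2}{1-|F(x)|^2},
\qquad
\|g'(w)\|_\rho=|g'(w)|\,\frac{\rho(g(w))}{\rho(w)} .
\]
Let $\g=\varphi^{-1}\circ\f^{-1}\circ\varphi$. Thus $y\in\g(x)$ means that $\varphi(y)^p=(\varphi(x)-a)^q$.

\begin{mainthm}[\bf Contracting lifts]\label{A}
There are holomorphic maps $F_1,\dots,F_p\colon\D\to\D$ such that the family $\F=\{\gamma\circ F_j:\gamma\in\Gamma,\ 1\le j\le p\}$ has the following properties.
\begin{enumerate}
\item[(i)] $\g(x)=\{F(x):F\in\F\}$ for every $x\in\D$.
\item[(ii)] Every branch of $\g$ is the restriction of a unique member of $\F$.
\item[(iii)] $\|F'(x)\|<1$ for all $F\in\F$ and $x\in\D$.
\end{enumerate}
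\end{mainthm}

\begin{remark}
This contains the Contracting lifts theorem of \cite{S}, and also its Decomposition theorem. By the identity theorem, the germs of each $F\in\F$ form a connected component of the sheaf of germs over $\D$, and they can obviously be continued along every curve. So the global analytic multifunctions into which $\g$ is decomposed in \cite{S} are the single-valued maps $F\in\F$.
\end{remark}

\begin{mainthm}[\bf Subhyperbolicity]\label{B}
There are an open set $V\supset K$ with $V\cap R=P$ and a number $\eta\in(0,1)$ such that every branch $g$ of $\f^{-1}$ on a region $W\subset V$ satisfies
\[
\|g'(w)\|_\rho<\eta\qquad(w\in W\setminus R).
\]
In fact, such an $\eta$ exists for every bounded open set $V\subset\C$.
\end{mainthm}

\paragraph{Repelling cycles.}
Let $z_0\mapsto\dots\mapsto z_n=z_0$ be a cycle that avoids $0$. Near $(z_{k-1},z_k)$, the curve $(w-a)^q=z^p$ is the graph of a univalent branch $f_k$ of $\f$. The cycle is \emph{repelling} if $|(f_n\circ\dots\circ f_1)'(z_0)|>1$. The \emph{Julia set} $J_a$ is the closure of the union of the repelling cycles.

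\begin{mainthm}\label{C}
Every cycle of $\f$ is repelling and lies in $K$. In particular, this holds for the cycle contained in $P$. Moreover,
\[
J_a=K=\overline{\bigcup_{n\ge0}\f^{-n}(0)} .
\]
\end{mainthm}

\paragraph{Outline.}
Section~\ref{secR} establishes the elementary properties of $K$ and $R$. Theorem~\ref{A} is proved in Section~\ref{secA}, and Theorem~\ref{B} is deduced from it in Section~\ref{secB}. Section~\ref{secC} proves Theorem~\ref{C}.

\section{The set of ramified points}\label{secR}

\begin{lem}\label{R}
The set $K$ is compact, $R$ is locally finite, $R\cap K=P$, and
\begin{equation}\label{inv}
\f(R)\subset R\setminus\{0\}.
\end{equation}
In particular, $a\in R\setminus\{0\}$.
\end{lem}

\begin{proof}
An orbit from $0$ to a point of $K$ can be prolonged to a bounded orbit of $0$. Hence $R\cap K=P$. An orbit from $0$ back to $0$ could be repeated to give a periodic orbit of $0$, which is excluded. This gives \eqref{inv}.

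Let $D$ be a closed disk centered at $0$, so large that $|z|^{p/q}-|a|\ge2|z|$ outside $D$. An orbit that leaves $D$ never returns and is unbounded. So the compact sets $D_n=\f^{-n}(D)$ decrease and contain $K$. If $z\in\bigcap D_n$, then one of the finitely many points of $\f(z)$ also lies in $\bigcap D_n$, and by repeating this we get an orbit of $z$ in $D$. Thus $K=\bigcap D_n$, which is compact.

The finite set $E=\f(P)\setminus P$ misses $K$, so it misses some $D_N$. Therefore $\f^n(E)\cap D=\emptyset$ for $n\ge N$. Since $R=P\cup\bigcup_{n\ge0}\f^n(E)$, the set $R\cap D$ is finite. As $D$ is arbitrarily large, $R$ is locally finite.
\end{proof}

\section{Proof of Theorem \ref{A}}\label{secA}

We first solve the equation of the correspondence on the disk, and then lift the solutions.

\begin{lem}[\bf Extracting the root]\label{root}
There are nonconstant holomorphic functions $\psi_1,\dots,\psi_p$ on $\D$ such that, for all $x\in\D$ and all $j$:
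\begin{enumerate}
\item[(a)] $\f^{-1}(\varphi(x))=\{\psi_1(x),\dots,\psi_p(x)\}$;
\item[(b)] if $\psi_j(x)\in R$, then $\deg_x\psi_j=\nu(\psi_j(x))$;
\item[(c)] if $\varphi(x)=0$, then $\psi_j'(x)=0$ and $\psi_j(x)\notin R$.
\end{enumerate}
\end{lem}

\begin{proof}
Every zero of $\varphi-a$ has order $\nu(a)=p$. Since $\D$ is simply connected, $\varphi-a=u^p$ for a holomorphic function $u$ with simple zeros. (Take a constant multiple of $\exp\int\varphi'/(p(\varphi-a))$; all residues of the integrand equal $1$.) Put
\[
\psi_j=e^{2\pi ij/p}\,u^q .
\]
These are the $p$ solutions of $z^p=u^{pq}=(\varphi-a)^q$, which proves (a).

If $u(x)=0$, then $\psi_j(x)=0$ and $\deg_x\psi_j=q=\nu(0)$, in agreement with (b). If $u(x)\neq0$, then $\psi_j(x)\ne0$, and since power maps are locally injective away from $0$,
\begin{equation}\label{deg}
\deg_x\psi_j=\deg_xu=\deg_x\varphi=\nu(\varphi(x)).
\end{equation}
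If in addition $\psi_j(x)\in R$, then $\varphi(x)\in\f(R)\subset R\setminus\{0\}$. So $\nu(\varphi(x))=p=\nu(\psi_j(x))$, and (b) follows.

Finally, if $\varphi(x)=0$, then $u(x)^p=-a\ne0$, and \eqref{deg} gives $\deg_x\psi_j=q\ge2$. Also $0\in\f(\psi_j(x))$, so $\psi_j(x)\notin R$ by \eqref{inv}.
\end{proof}

\begin{lem}[\bf Lifting]\label{lift}
For each $j$ there is a holomorphic map $F_j\colon\D\to\D$ with $\varphi\circ F_j=\psi_j$. Every holomorphic solution $h$ of $\varphi\circ h=\psi_j$ on a region of $\D$ is a restriction of $\gamma\circ F_j$ for some $\gamma\in\Gamma$.
\end{lem}

\begin{proof}
\emph{Solutions exist near every point $x$.} Let $b=\psi_j(x)$ and $m=\nu(b)$, and choose $y\in\varphi^{-1}(b)$. Near $y$ we have $\varphi=b+t^m$, with $t$ univalent and $t(y)=0$. Near $x$ we have $\psi_j=b+s^m$, with $s$ holomorphic and $s(x)=0$. This is trivial if $m=1$, and follows from Lemma~\ref{root}(b) otherwise. Then $t^{-1}\circ s$ is a solution near $x$.

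\emph{Two solutions $h_1,h_2$ on a region $U$ differ by an element of $\Gamma$.} Choose $x\in U$ with $\psi_j(x)\notin R$, and $\gamma\in\Gamma$ with $\gamma(h_1(x))=h_2(x)$. Since $\varphi$ is injective near $h_2(x)$, we have $\gamma\circ h_1=h_2$ near $x$, and hence on $U$.

By these two facts, $\D$ is covered by disks $U$ such that every solution on a subregion of $U$ extends to a solution on $U$. So a local solution can be continued along every path in $\D$, and it remains a solution. The monodromy theorem \cite[Chapter~8]{Ahl} gives a solution $F_j$ on all of $\D$. The last assertion is the second fact above.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
By Lemma~\ref{root}(a), $y\in\g(x)$ if and only if $\varphi(y)=\varphi(F_j(x))$ for some $j$. This is (i).

If $h$ is a branch of $\g$, then $\prod_j(\varphi\circ h-\psi_j)$ vanishes on a region, so one factor vanishes identically. Lemma~\ref{lift} and the identity theorem give (ii).

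Choose $x_*\in\varphi^{-1}(0)$. By Lemma~\ref{root}(c), $(\varphi\circ F_j)'(x_*)=0$ and $\varphi'(F_j(x_*))\ne0$. Hence $F_j'(x_*)=0$. So no member of $\F$ is an automorphism of $\D$, and the Schwarz--Pick lemma gives (iii).
\end{proof}

\section{Subhyperbolicity}\label{secB}

The function $H=\max_{1\le j\le p}\|F_j'\|$ is continuous on $\D$. Since $\Gamma$ acts by isometries,
\begin{equation}\label{H}
\|F'(x)\|\le H(x)<1\qquad(F\in\F,\ x\in\D).
\end{equation}
Also, every bounded subset of $\C$ lies in $\varphi(Q)$ for some compact $Q\subset\D$, because the open sets $\varphi(\{|x|<t\})$, $t<1$, increase and cover $\C$.

\begin{proof}[Proof of Theorem \ref{B}]
Let $V$ be a bounded open set. Choose a compact $Q\subset\D$ with $V\subset\varphi(Q)$, and choose $\eta$ with $\max_QH<\eta<1$.

Let $g$ be a branch of $\f^{-1}$ defined near $w\in V\setminus R$, and write $w=\varphi(x)$ with $x\in Q$. By \eqref{inv}, $g(w)\notin R$, so $\varphi$ has a local inverse $\theta$ near $g(w)$. Near $x$, the map $\theta\circ g\circ\varphi$ is a branch of $\g$, so it agrees with some $F\in\F$. Since $\varphi$ and $\theta$ are local isometries at these points,
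\[
\|g'(w)\|_\rho=\|F'(x)\|\le H(x)<\eta .
\]

To obtain $V\supset K$ with $V\cap R=P$, take an open disk containing $K$ and remove its finitely many points of $R\setminus P$. By Lemma~\ref{R}, none of them lies in $K$.
\end{proof}

\begin{remark}[\bf An explicit constant]
Let $d$ be the hyperbolic distance. Beardon \cite{Bea} proved that if $F\colon\D\to\D$ is holomorphic, fixes $0$ and is not an automorphism, then $d(F^*(0),F^*(x))\le2d(0,x)$, where $F^*(x)=F'(x)(1-|x|^2)/(1-|F(x)|^2)$. Every $F\in\F$ is critical at every $x_*\in\varphi^{-1}(0)$. After moving $x_*$ and $F(x_*)$ to $0$ by automorphisms, we get $\|F'(x)\|\le\tanh d(x_*,x)$. Hence
\[
\|g'(w)\|_\rho\le\tanh d\bigl(\varphi^{-1}(0),\varphi^{-1}(w)\bigr)\qquad(w\notin R).
\]
\end{remark}

\section{Repelling cycles and the Julia set}\label{secC}

Let $z_0\mapsto z_1\mapsto\cdots$ be an orbit, and choose any points $x_k\in\varphi^{-1}(z_k)$. By Theorem~\ref{A}(i), there are $G_k\in\F$ with $G_k(x_k)=x_{k-1}$. The composition $T_n=G_1\circ\dots\circ G_n$ is defined on all of $\D$ and satisfies
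\begin{equation}\label{T}
T_n(x_n)=x_0,\qquad \varphi(T_n(x))\in\f^{-n}(\varphi(x))\quad(x\in\D).
\end{equation}

\begin{proof}[Proof of Theorem \ref{C}]
\emph{Cycles are repelling.} Consider a cycle $z_0\mapsto\dots\mapsto z_n=z_0$. It avoids $0$, by \eqref{inv}. Choose $x_n=x_0$. Then $T_n$ fixes $x_0$, so $|T_n'(x_0)|=\|T_n'(x_0)\|<1$.

The branches $f_k$ along the cycle satisfy $f_k\circ\varphi\circ G_k=\varphi$ near $x_k$. Hence $f\circ\varphi\circ T_n=\varphi$ near $x_0$, where $f=f_n\circ\dots\circ f_1$. Comparing the coefficients of $(x-x_0)^m$, where $m=\deg_{x_0}\varphi$, we find
\[
f'(z_0)\,T_n'(x_0)^m=1 .
\]
Therefore $|f'(z_0)|>1$.

\emph{Density.} The closed set $K$ contains every cycle and every set $\f^{-n}(0)$. It remains to approximate a given $z_0\in K$ by periodic points and by iterated preimages of $0$.

Write $B(x,r)$ for the closed hyperbolic disk with center $x$ and radius $r$. Choose $L>1$ with $K\subset\varphi(B(0,L-1))$, and let $\kappa<1$ be the maximum of $H$ on $B(0,3L)$. A bounded orbit $(z_k)$ of $z_0$ lies in $K$, so we may choose every $x_k$ in $B(0,L-1)$. For $r\le2L$, the convex set $B(x_k,r)$ lies in $B(0,3L)$. By \eqref{H}, $G_k$ maps it into $B(x_{k-1},\kappa r)$. Therefore
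\[
T_n(B(0,L))\subset T_n(B(x_n,2L))\subset B(x_0,2L\kappa^n).
\]
For large $n$, the last disk lies in $B(0,L)$. Then $T_n$ is a self-map of $B(0,L)$ with $\|T_n'\|\le\kappa$, so it has a fixed point $y_n$ there.

Since $0\in K$, there is also $x_*\in B(0,L)$ with $\varphi(x_*)=0$. Both $y_n$ and $T_n(x_*)$ lie in $B(x_0,2L\kappa^n)$, so their images under $\varphi$ tend to $z_0$. By \eqref{T}, $\varphi(y_n)$ is periodic and $\varphi(T_n(x_*))\in\f^{-n}(0)$.
\end{proof}

\begin{remark}[\bf Several bounded critical orbits]
The proofs use only that $0\in K$, that $0$ lies on no cycle, and that $R\cap K$ is finite. So Theorems~\ref{A}--\ref{C} hold under these hypotheses, with $P=R\cap K$.

For example, let $(p,q)=(4,2)$ and $a=i$, which is not a Misiurewicz point. Here $\f(z)=\{i\pm z^2\}$, so
\[
\f(0)=\{i\},\qquad \f(\pm i)=\{i+1,\,i-1\},\qquad \f(i\pm1)=\{-i,\,3i\},
\]
and every orbit of $3i$ escapes. Thus $R\cap K=\{0,\pm i,i\pm1\}$, and $0$ lies on no cycle. It follows that $J_i=K_i$.
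\end{remark}

\begin{thebibliography}{99}

\bibitem{Ahl} L.~V. Ahlfors, \emph{Complex Analysis}, 3rd ed., McGraw-Hill, 1979.

\bibitem{BDP} L.~Bartholdi, D.~Dudko and K.~M. Pilgrim, \emph{Correspondences on Riemann surfaces and non-uniform hyperbolicity}, arXiv:2407.15548.

\bibitem{Bea} A.~F. Beardon, \emph{The Schwarz--Pick lemma for derivatives}, Proc. Amer. Math. Soc. \textbf{125} (1997), 3255--3256.

\bibitem{Bul} S.~Bullett, \emph{Critically finite correspondences and subgroups of the modular group}, Proc. London Math. Soc. (3) \textbf{65} (1992), 423--448.

\bibitem{DH84} A.~Douady and J.~H. Hubbard, \emph{\'Etude dynamique des polyn\^omes complexes}, Publ. Math. d'Orsay, 1984--1985.

\bibitem{DH93} A.~Douady and J.~H. Hubbard, \emph{A proof of Thurston's topological characterization of rational functions}, Acta Math. \textbf{171} (1993), 263--297.

\bibitem{IS} Y.~Ishii and J.~Smillie, \emph{Homotopy shadowing}, arXiv:0804.4629.

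\bibitem{Man} M.~C. Mandap, \emph{A proof of Siqueira's transversality conjecture for coprime exponents}, arXiv:2612.14856.

\bibitem{McM} C.~T. McMullen, \emph{Complex Dynamics and Renormalization}, Ann. of Math. Studies 135, Princeton University Press, 1994.

\bibitem{Mil} J.~Milnor, \emph{Dynamics in One Complex Variable}, 3rd ed., Ann. of Math. Studies 160, Princeton University Press, 2006.

\bibitem{S22} C.~Siqueira, \emph{Dynamics of hyperbolic correspondences}, Ergodic Theory Dynam. Systems \textbf{42} (2022), 2661--2692.

\bibitem{S} C.~Siqueira, \emph{Misiurewicz points and subhyperbolicity in unicritical algebraic correspondences}, arXiv:2509.05682.

\bibitem{Ssim} C.~Siqueira, \emph{Similarity between the Multibrot set and the Julia set of correspondences at Misiurewicz points}, arXiv:2509.07266.

\bibitem{Tan} Tan Lei, \emph{Similarity between the Mandelbrot set and Julia sets}, Comm. Math. Phys. \textbf{134} (1990), 587--617.

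\end{thebibliography}

\end{document}
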